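\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Mot}{\mathbf{Mot}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
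\newtheorem{nota}[thm]{Notation}

\begin{document}

\title[Quadratic Euler Characteristics and $K$-Equivalence]{The Quadratic Euler Characteristic of $K$-Equivalent Varieties over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that birational Calabi--Yau varieties over a number field $k$, and more generally $K$-equivalent varieties, have the same Euler characteristic in the Grothendieck--Witt ring $\GW(k)$. Over an arbitrary field of characteristic zero we show that the difference is a torsion element of the cube of the fundamental ideal. Both statements hold for any two varieties with the same class in the completed Grothendieck ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero. The Euler characteristic of a $k$-variety can be refined to a virtual quadratic form over $k$. The refinement respects cutting and pasting, and so defines a motivic measure
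\[
\chi\colon K_0(\Var_{/k})\to \GW(k)
\]
with values in the Grothendieck--Witt ring \cite{levine,levine_raksit,abowz}. The rank of $\chi(X)$ is the usual Euler characteristic. For smooth projective $X$, its signature at a real embedding is the Euler characteristic of the real points.

Two smooth varieties $X$ and $Y$ are \emph{$K$-equivalent} if there is a smooth variety $Z$ with proper birational morphisms to both such that $K_{Z/X}=K_{Z/Y}$. The standard examples are birational smooth projective varieties with trivial canonical bundle, and two crepant resolutions of one variety. Batyrev \cite{batyrev} proved that birational Calabi--Yau varieties have equal Betti numbers. Kontsevich's motivic integration \cite{denef_loeser} shows that $K$-equivalent varieties have the same class in $\widehat{\M}_k$, the completion of $\M_k=K_0(\Var_{/k})[\LL^{-1}]$ for the dimension filtration. Here $\LL$ is the class of the affine line.

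It is natural to ask whether $\chi(X)=\chi(Y)$. Kontsevich's theorem does not answer this, because $\chi$ is not continuous: the classes $\LL^{-n}$ tend to zero, while $\chi(\LL)=\qf{-1}$ is a unit. Nor does the finite form of the change of variables formula, which requires dividing by classes of projective spaces; the class $\chi(\PP^1)$ annihilates every element of rank zero.

The question arises in the work of Pajwani and P\'al \cite{pajwani_pal} on an arithmetic Yau--Zaslow formula. They proved that the Euler characteristics of birational Calabi--Yau varieties have the same rank, signatures and discriminant, and they left equality in $\GW(k)$ open. These three invariants are far from determining a form, even over $\Q$. They do not separate $\qf{1,1}$ from $\qf{3,3}$. What is missing over a number field is the Hasse invariant at the finite places. Our first theorem settles the question for these fields.

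\begin{thm}\label{number_fields}
Let $k$ be a number field, a finite extension of $\Q_p$, or a field of transcendence degree at most two over $\R$. If $X$ and $Y$ are $K$-equivalent smooth varieties over $k$, then
\[
\chi(X)=\chi(Y)\quad\text{in }\GW(k).
\]
In particular this holds for birational Calabi--Yau varieties of every dimension.
\end{thm}

There is no hypothesis on the reduction of $X$ and $Y$ at any place. We deduce Theorem \ref{number_fields} from a statement about all fields of characteristic zero. Let $I(k)\subset\GW(k)$ be the ideal of elements of rank zero.

\begin{thm}\label{main}
Let $k$ be any field of characteristic zero, and let $\alpha\in K_0(\Var_{/k})$ have image zero in $\widehat{\M}_k$. Then $\chi(\alpha)$ is a torsion element of $I^3(k)$.
\end{thm}

Since the classes of projective spaces and general linear groups are units in $\widehat{\M}_k$, we also obtain a cancellation law that is invisible in $\GW(k)$ itself.

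\begin{cor}\label{cancellation}
Let $k$ be as in Theorem \ref{number_fields} and let $P$ be a product of projective spaces and general linear groups. If $[X][P]=[Y][P]$ in $K_0(\Var_{/k})$, then $\chi(X)=\chi(Y)$.
\end{cor}

When $I^3(k)$ has torsion, Theorem \ref{main} falls short of equality, and we do not settle the question for such fields.

We outline the proof. Write $\alpha=[X]-[Y]$ with $X$ and $Y$ smooth and projective. Up to hyperbolic forms, $\chi(X)$ is the cup product form on the even de Rham cohomology of $X$. Motivic measures with values in Krull--Schmidt categories give an isomorphism $g$ between the even cohomology of $X$ and that of $Y$, induced by algebraic cycles. It need not be an isometry, and its defect is the self-adjoint operator $u=g^\dagger g$. Using $p$-adic Hodge theory on the eigenspaces of $u$, we express $\chi(\alpha)$ modulo $I^3(k)$ through a single character
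\[
\theta\colon \operatorname{Gal}(\bar k/k)\to\Q^\times/\Q^{\times2}.
\]
The image of $\theta$ in $\Q_\ell^\times/\Q_\ell^{\times2}$ can be computed from \emph{any} isomorphism of $\ell$-adic Galois representations, and we use a different one for each $\ell$. Isomorphisms of integral cohomology show that the values of $\theta$ have even valuation at every prime. The Hodge--Riemann relations then exclude the value $-1$.

Several ingredients have a history. Split Grothendieck groups of integral cohomology were used as targets of motivic measures by Ekedahl \cite{ekedahl} and Efimov \cite{efimov}; see \cite{arapura_kang,satriano_sundbo} for related applications to $K$-equivalence. The relation between de Rham discriminants and $\ell$-adic determinants goes back to T.~Saito \cite{saito_det}. He also conjectured a formula for the Hasse invariant of de Rham cohomology and proved it in several cases, using $p$-adic Hodge theory in one of them \cite{saito_sw}. Our argument does not depend on that formula. Finally, $\theta$ is a ratio of spinor norms, and it plays the role of the spinor class in Fr\"ohlich's theory of twisted forms \cite{frohlich}.

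\section{Cohomological Preliminaries}

In this section we fix notation and state the results we quote. Smooth projective varieties are allowed to have components of different dimensions.

\subsection{Quadratic Forms}

\begin{nota}
For $a\in k^\times$ put $\pf{a}=\qf{a}-\qf{1}\in I(k)$. For a finite extension $L/k$, write $\Tr_{L/k}\colon\GW(L)\to\GW(k)$ for composition of forms with the field trace.
\end{nota}

We use the following standard facts \cite{lam,milnor_husemoller}.
\begin{enumerate}
\item[(Q1)] The determinant is an isomorphism $I(k)/I^2(k)\to k^\times/k^{\times2}$. Hence $(a,b)\mapsto\pf{a}\pf{b}$ is bilinear on square classes modulo $I^3(k)$.
\item[(Q2)] The map $\Tr_{L/k}$ is $\GW(k)$-linear, and $\Tr_{L/k}\pf{a}$ has determinant $N_{L/k}(a)$. It sends $I^r(L)$ into $I^r(k)$ for every $r$ (Arason \cite{arason}).
\item[(Q3)] An element of $I(k)$ whose signature vanishes at every ordering of $k$ is torsion (Pfister).
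\item[(Q4)] Unimodular symmetric bilinear forms over $\Z$ with the same rank and signature are isometric over $\Q$.
\end{enumerate}

\subsection{Even Cohomology}

For the rest of this section and in Sections \ref{measures} and \ref{characters}, the field $k$ is finitely generated over $\Q$. We fix an embedding $k\subset\C$, let $\bar k$ be the algebraic closure of $k$ in $\C$, and put $\Gamma=\operatorname{Gal}(\bar k/k)$.

\begin{defn}
For a smooth projective $k$-variety $X$ put
\begin{gather*}
V_B(X)=\bigoplus_j H^{2j}(X(\C),\Q(j)),\qquad
V_\ell(X)=\bigoplus_j H^{2j}(X_{\bar k},\Q_\ell(j)),\\
V_{\dR}(X)=\bigoplus_j H^{2j}_{\dR}(X/k).
\end{gather*}
Each space carries a nondegenerate symmetric form $b_X$. To compute $b_X(x,y)$, take the trace of the top-degree part of $x\cup y$ on each component of $X$, and add.
\end{defn}

The comparison isomorphisms $V_B\otimes\Q_\ell\cong V_\ell$ and $V_B\otimes\C\cong V_{\dR}\otimes_k\C$ are isometries, and $\Gamma$ acts on $V_\ell$ by isometries. By Poincar\'e duality, integral cohomology modulo torsion is a unimodular lattice in $V_B(X)$. Its $\ell$-adic completion $\Lambda_\ell(X)\subset V_\ell(X)$ is stable under $\Gamma$.

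\begin{thm}[\cite{levine_raksit,levine}]\label{chi_formula}
For smooth projective $X$,
\[
\chi(X)=[V_{\dR}(X)]-\tfrac12 b_{\mathrm{odd}}(X)\,\qf{1,-1},
\]
where $b_{\mathrm{odd}}(X)$ is the sum of the odd Betti numbers. The signature of $\chi(X)$ at an embedding $\tau\colon k\to\R$ is the Euler characteristic of $X_\tau(\R)$.
\end{thm}

\begin{rmk}
Levine and Raksit state the formula using Hodge cohomology. For connected $X$ the Witt class of $\chi(X)$ is zero in odd dimension, and in dimension $2m$ it is the class of $H^m(X,\Omega^m)$. The space $V_{\dR}(X)$ has the same Witt class. Indeed, the cohomology outside the middle degree is hyperbolic, and in the middle degree the step $F^{m+1}$ of the Hodge filtration is isotropic with orthogonal complement $F^m$. Signs are normalized so that $\PP^{2m}$ has Witt class $\qf{1}$.
\end{rmk}

\begin{defn}
A linear map $f\colon V_B(X)\to V_B(Y)$ is \textbf{algebraic} if, for all connected components $X'\subset X$ and $Y'\subset Y$ and all $i,j$, its block
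\[
H^{2i}(X'(\C),\Q(i))\to H^{2j}(Y'(\C),\Q(j))
\]
is induced by a cycle with rational coefficients on $X'\times_k Y'$.
\end{defn}

Different blocks may use different cycles. Algebraic maps are closed under rational linear combinations and composition. The adjoint $f^\dagger$ of an algebraic map with respect to $b_X$ and $b_Y$ is algebraic, as one sees by transposing the cycles. An algebraic map induces a map on $V_{\dR}$ and a $\Gamma$-equivariant map on each $V_\ell$. These correspond under the comparison isomorphisms, and we denote them all by the same letter.

We need two deep facts about algebraic maps. The first concerns Fontaine's field $B_{\dR}$. For a finite extension $K/\Q_p$, this field contains $\bar K$ and has an action of $\Gamma_K=\operatorname{Gal}(\bar K/K)$ with fixed field $K$.

\begin{thm}[\cite{faltings,tsuji}]\label{comparison}
Let $K/\Q_p$ be finite. Choose an embedding $k\to K$ and extend it to $\bar k\to\bar K$. There is a $\Gamma_K$-equivariant $B_{\dR}$-linear isometry
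\[
V_p(X)\otimes_{\Q_p}B_{\dR}\cong V_{\dR}(X)\otimes_k B_{\dR}
\]
that commutes with algebraic maps.
\end{thm}

This is the de Rham comparison theorem together with its compatibility with cup products, traces and cycle classes. The second fact is independence of $\ell$.

\begin{thm}[\cite{deligne,katz_messing}]\label{independence}
Let $u$ be an algebraic endomorphism of $V_B(X)$. There is a smooth finitely generated $\Z$-algebra $R$ with fraction field $k$ such that
\begin{enumerate}
\item the action of $\Gamma$ on $V_\ell(X)$ factors through $\pi_1(\Spec R[1/\ell])$;
\item for each closed point $x$ of $\Spec R$ with geometric Frobenius $\phi_x$, and all $a,m\geq0$, the trace of $u^a\phi_x^m$ on $V_\ell(X)$ is a rational number independent of the prime $\ell\neq\operatorname{char}\kappa(x)$.
\end{enumerate}
\end{thm}

To obtain this form of the statement, spread out $X$ and the finitely many cycles defining $u$. On the fiber over $x$, the projectors onto the individual cohomology groups are rational polynomials in Frobenius that do not depend on $\ell$. The Lefschetz formula then expresses the traces as intersection numbers.

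We also use the Chebotarev theorem for such rings \cite{serre}: every element of a finite quotient of $\pi_1(\Spec R[1/N])$ is a Frobenius element of some closed point. It has the following consequence.

\begin{lem}\label{squares}
Let $L$ be a finitely generated field of characteristic zero, and let $a\in L^\times$ be a nonsquare. There is an embedding of $L$ in a finite extension $K$ of some $\Q_p$ such that $a$ is a nonsquare in $K$.
\end{lem}

\begin{proof}
Choose a smooth finitely generated $\Z[1/2]$-algebra $A$ with fraction field $L$ and with $a\in A^\times$. By Chebotarev there is a closed point $x$ such that $a$ is a nonsquare in $\kappa(x)$. After shrinking around $x$, the ring $A$ is \'etale over a polynomial ring $\Z[t_1,\dots,t_r]$. Let $\mathcal O$ be the ring of Witt vectors of $\kappa(x)$. Its residue classes are uncountable, so the $t_i(x)$ have lifts to $\mathcal O$ that are algebraically independent over $\Q$. Hensel's lemma extends this choice to a map $A\to\mathcal O$ lifting $x$. The map is injective because $A$ is a domain algebraic over $\Z[t_1,\dots,t_r]$. It sends $a$ to a unit with nonsquare reduction, so we may take $K=\mathcal O[1/p]$.
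\end{proof}

\section{Krull--Schmidt Motivic Measures}\label{measures}

In this section we turn an identity in $\widehat{\M}_k$ into three kinds of isomorphism between cohomology groups: an algebraic one, an integral one at each prime, and an isometry at one well-chosen prime. We will not need any compatibility among them.

Let $\mathcal F_d\subset\M_k$ be the subgroup generated by the classes $[Z]\LL^{-r}$ with $\dim Z-r\leq d$. By resolution of singularities it suffices to take $Z$ smooth and projective. By definition $\widehat{\M}_k$ is the inverse limit of the groups $\M_k/\mathcal F_d$ as $d\to-\infty$.

\begin{nota}
For smooth projective $X$ and $Y$, write $X\approx Y$ if $[X]-[Y]\in\mathcal F_{-1}$.
\end{nota}

Let $\Mot_k$ be the additive category of Chow motives with integer coefficients. By \cite{gillet_soule,bittner} there is a homomorphism from $\M_k$ to the split Grothendieck group of $\Mot_k$ that sends $[Z]\LL^{-r}$ to the class of $h(Z)(r)$ for smooth projective $Z$.

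Recall that an additive category is Krull--Schmidt if every object is a finite sum of objects with local endomorphism rings. In such a category, objects with the same class in the split Grothendieck group are isomorphic. An idempotent complete additive category is Krull--Schmidt if its endomorphism rings are finite algebras over $\Q$ or over $\Z_\ell$.

\begin{lem}\label{krull_schmidt}
Let $\Phi$ be an additive functor from $\Mot_k$ to a Krull--Schmidt category, and suppose that $\Phi(h(Z)(r))=0$ whenever $r>\dim Z$. If $X\approx Y$, then $\Phi(h(X)(j))\cong\Phi(h(Y)(j))$ for all $j\geq0$.
\end{lem}

\begin{proof}
The functor gives a homomorphism from $\M_k$ to the split Grothendieck group of its target, and this homomorphism kills $\mathcal F_{-1}$. For $j\geq0$ the element $([X]-[Y])\LL^{-j}$ lies in $\mathcal F_{-1}$.
\end{proof}

\begin{prop}\label{isomorphisms}
Suppose that $X\approx Y$. Then
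\begin{enumerate}
\item $X$ and $Y$ have the same Betti numbers;
\item for every prime $\ell$, the $\Z_\ell[\Gamma]$-modules $\Lambda_\ell(X)$ and $\Lambda_\ell(Y)$ are isomorphic;
\item for every $j$, some cycle with rational coefficients on $X\times_k Y$ induces an isomorphism
\[
g_j\colon H^{2j}(X(\C),\Q(j))\to H^{2j}(Y(\C),\Q(j)).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma \ref{krull_schmidt}. For (1), take the rational Betti cohomology of a motive in degree $0$ or $1$. On $h(Z)(r)$ these functors give $H^{2r}$ and $H^{2r+1}$ of $Z$, which vanish for $r>\dim Z$.

For (2), take degree $0$ cohomology with coefficients in $\Z_\ell$, modulo torsion. The target is the category of continuous representations of $\Gamma$ on finite free $\Z_\ell$-modules. Then sum over $j$.

For (3), consider the category with the same objects as $\Mot_k$ in which the morphisms from $M$ to $N$ are the rational linear combinations of the maps $H^0_B(M)\to H^0_B(N)$ induced by morphisms of motives. Its morphism spaces are finite dimensional, so its idempotent completion is Krull--Schmidt. An object $M$ with $H^0_B(M)=0$ becomes zero in it. Take for $\Phi$ the canonical functor to this idempotent completion.
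\end{proof}

Next we use positivity.

\begin{prop}\label{isometry}
Suppose that $X\approx Y$. Then
\begin{enumerate}
\item the quadratic spaces $V_B(X)$ and $V_B(Y)$ are isometric over $\Q$;
\item for some prime $\ell\equiv3\pmod4$ there is a $\Gamma$-equivariant isometry $V_\ell(X)\to V_\ell(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a linear map \emph{admissible} if it is a morphism of rational Hodge structures and is $\Gamma$-equivariant after tensoring with each $\Q_\ell$. The maps $g_j$ are admissible. So is the Lefschetz decomposition for an ample class $\eta$ defined over $k$. Write $C$ for the Weil operator.

Consider a component of $X$ of dimension $n$. For $2i\leq n$ let $P^i$ be the primitive part of its cohomology $H^{2i}(\Q(i))$, and put
\[
\pi_i(x,y)=(-1)^i\,b_X(\eta^{n-2i}x,y)\qquad(x,y\in P^i).
\]
By the Hodge--Riemann relations, $\pi_i(x,Cy)$ is a positive definite symmetric form on $P^i\otimes\R$. The even cohomology of the component is the orthogonal sum over $i$ of the spaces $\bigoplus_{a=0}^{n-2i}\eta^aP^i$. On the $i$th of these, $b_X$ is the tensor product of $(-1)^i\pi_i$ with the form on $\Q^{n-2i+1}$ whose matrix has ones on the antidiagonal and zeros elsewhere. The latter form is isometric over $\Q$ to $\qf{1,-1,\dots,(-1)^{n-2i}}$. Thus the even cohomology of the component is admissibly isometric to the orthogonal sum
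\[
\bigoplus_{i}\ \bigoplus_{a=0}^{n-2i}\ \bigl(P^i,\,(-1)^{i+a}\pi_i\bigr).
\]
The sum of the terms with $i+a=j$ is admissibly isomorphic to $H^{2j}(\Q(j))$.

Collecting terms by the parity of $i+a$, over all components, gives an orthogonal decomposition $V_B(X)=V^+(X)\oplus V^-(X)$ with two properties. The form $\pm b_X(x,Cy)$ is positive definite on $V^\pm(X)\otimes\R$, and there are admissible isomorphisms
\[
V^+(X)\cong\bigoplus_{j\text{ even}}H^{2j}(X(\C),\Q(j)),\qquad
V^-(X)\cong\bigoplus_{j\text{ odd}}H^{2j}(X(\C),\Q(j)).
\]
The same holds for $Y$. The maps $g_j$ therefore give an admissible isomorphism $s\colon V_B(X)\to V_B(Y)$ taking $V^\pm(X)$ to $V^\pm(Y)$.

Put $v=s^\dagger s$. Since $s$ commutes with $C$, the restriction of $s^\dagger$ to $V^\pm(Y)$ is also the adjoint for the positive definite forms above. Hence $v$ is diagonalizable with positive real eigenvalues. The square roots of these eigenvalues generate a Galois extension $F$ of $\Q$ contained in $\R$. Choose a polynomial $P\in F[T]$ with $P(v)^2=v^{-1}$. Then $sP(v)$ is an isometry over $F$.

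In particular $V_B(X)$ and $V_B(Y)$ have the same rank and signature, and (1) follows from (Q4). For (2), choose a prime $\ell$ unramified in $F(\sqrt{-1})$ whose Frobenius is complex conjugation. Then $\ell\equiv3\pmod4$ and $F$ embeds in $\Q_\ell$. Over $\Q_\ell$ the maps $s$ and $s^\dagger$ are $\Gamma$-equivariant, so the isometry $sP(v)$ is too.
\end{proof}

\begin{rmk}
We do not know that $s$ is algebraic, since its construction inverts the hard Lefschetz isomorphisms. This is why a second isomorphism is used in the next section.
\end{rmk}

\section{The Determinant Characters}\label{characters}

Throughout this section $X\approx Y$. The maps $g_j$ of Proposition \ref{isomorphisms} add up to an algebraic isomorphism $g\colon V_B(X)\to V_B(Y)$. The operator $u=g^\dagger g$ is algebraic, invertible and self-adjoint, and in every realization
\begin{equation}\label{twist}
b_Y(gx,gy)=b_X(ux,y).
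\end{equation}

We may assume that $u$ is semisimple. Indeed, its unipotent part lies in $\Q[u]$ and has an inverse square root $w\in\Q[u]$, given by a finite binomial series. Replacing $g$ by $gw$ replaces $u$ by its semisimple part.

\begin{nota}
Write $\Q[u]=\prod_iF_i$ as a product of number fields. Let $u_i\in F_i^\times$ be the components of $u$, and put $N_i=N_{F_i/\Q}(u_i)$. For a prime $\ell$ and an embedding $\sigma\colon F_i\to\bar\Q_\ell$, let $V_\sigma\subset V_\ell(X)\otimes\bar\Q_\ell$ be the eigenspace of $u$ with eigenvalue $\sigma(u_i)$.

Fix $R$ as in Theorem \ref{independence}. For a closed point $x$ of $\Spec R[1/\ell]$, let $E_\ell(x)\subset V_\ell(X)$ be the generalized eigenspace of $\phi_x$ with eigenvalue $-1$.
\end{nota}

The spaces $V_\sigma$ are mutually orthogonal, hence nondegenerate, and they are stable under $\Gamma$. So the determinant of $V_\sigma$ is a character $\Gamma\to\{\pm1\}$.

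\subsection{Independence of the Embedding}

\begin{prop}\label{epsilon}
The determinant character of $V_\sigma$ depends only on $i$, and not on $\ell$ or $\sigma$. Call it $\varepsilon_i$. For each closed point $x$ of $\Spec R[1/\ell]$ there are integers $m_i(x)$ such that
\[
\varepsilon_i(\phi_x)=(-1)^{m_i(x)},\qquad
\det\bigl(u\mid E_\ell(x)\bigr)=\prod_iN_i^{m_i(x)}.
\]
\end{prop}

\begin{proof}
Fix a closed point $x$ of $\Spec R$, and let $\ell$ range over the primes invertible at $x$. By Theorem \ref{independence} the characteristic polynomial of $\phi_x$ on $V_\ell(X)$ is rational and independent of $\ell$. So there is one polynomial $P_x\in\Q[T]$ such that $P_x(\phi_x)$ is the projector onto $E_\ell(x)$ for every $\ell$.

Let $m_\sigma$ be the multiplicity of $-1$ as an eigenvalue of $\phi_x$ on $V_\sigma$. For $a$ in the factor $F_i$ of $\Q[u]$,
\[
\tr\bigl(aP_x(\phi_x)\bigr)=\sum_{\sigma\colon F_i\to\bar\Q_\ell}m_\sigma\,\sigma(a).
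\]
By Theorem \ref{independence} the left side is a $\Q$-valued linear function of $a$, independent of $\ell$. It therefore equals $\Tr_{F_i/\Q}(ca)$ for some $c\in F_i$ independent of $\ell$. Linear independence of the embeddings gives $m_\sigma=\sigma(c)$ for all $\sigma$. As $m_\sigma$ is an integer, $c$ is an integer $m_i(x)$, and every $m_\sigma$ equals it. The formula for $\det(u\mid E_\ell(x))$ follows.

The eigenvalues of an isometry other than $\pm1$ occur in inverse pairs. Hence $\det(\phi_x\mid V_\sigma)=(-1)^{m_i(x)}$. The characters attached to $(\ell,\sigma)$ and $(\ell',\sigma')$ thus agree at all closed points of $\Spec R[1/\ell\ell']$. By Chebotarev they are equal.
\end{proof}

Let $d_i\in k^\times/k^{\times2}$ be the class corresponding to $\varepsilon_i$, so that $\gamma\sqrt{d_i}=\varepsilon_i(\gamma)\sqrt{d_i}$ for $\gamma\in\Gamma$.

\subsection{Discriminants in de Rham Cohomology}

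Since $u$ is self-adjoint, $V_B(X)$ is an orthogonal sum of vector spaces over the fields $F_i$. On the $i$th summand $b_X=\Tr_{F_i/\Q}\circ q_i$ for a unique nondegenerate symmetric $F_i$-bilinear form $q_i$. In the same way $V_{\dR}(X)$ is an orthogonal sum of vector spaces over the field factors $L$ of the algebras $k\otimes_\Q F_i$. On the summand for $L$ we have $b_X=\Tr_{L/k}\circ q_L$ for a unique $L$-bilinear form $q_L$.

For such a field $L$, the forms $q_i\otimes_{F_i}L$ and $q_L$ are the restrictions of $b_X$ to the $u_i$-eigenspaces of $u$ in $V_B(X)\otimes_\Q L$ and in $V_{\dR}(X)\otimes_kL$. Comparison over $\C$ shows that they have the same rank. The ratio of their determinants is a square class of $L$. The next proposition shows that it comes from $k$.

\begin{prop}\label{discriminant}
For each field factor $L$ of $k\otimes_\Q F_i$ we have $\det q_L=d_i\det q_i$ in $L^\times/L^{\times2}$.
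\end{prop}

\begin{proof}
By Lemma \ref{squares} it suffices to prove the equality after an arbitrary embedding of $L$ in a finite extension $K$ of some $\Q_p$. Let
\[
V\subset V_p(X)\otimes_{\Q_p}K,\qquad D\subset V_{\dR}(X)\otimes_kK
\]
be the eigenspaces of $u$ for the image of $u_i$ in $K$. As quadratic spaces they are $q_i\otimes K$ and $q_L\otimes K$. The group $\Gamma_K$ acts trivially on $D$. By Proposition \ref{epsilon} it acts $K$-linearly on $V$ with determinant $\varepsilon_i$.

Theorem \ref{comparison} restricts to an equivariant isometry $V\otimes_KB_{\dR}\cong D\otimes_KB_{\dR}$. Choose $K$-bases of $V$ and $D$, with Gram determinants $\delta_V$ and $\delta_D$ and top exterior products $e$ and $f$. The isometry sends $e$ to $\lambda f$ for some $\lambda\in B_{\dR}^\times$. Since it preserves the forms and the Galois actions,
\[
\delta_V=\lambda^2\delta_D,\qquad \gamma(\lambda)=\varepsilon_i(\gamma)\lambda\quad(\gamma\in\Gamma_K).
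\]
Thus $\lambda/\sqrt{d_i}$ is fixed by $\Gamma_K$ and lies in $K$. So $\delta_V/\delta_D=d_i$ modulo $K^{\times2}$.
\end{proof}

\subsection{The Obstruction Character}

\begin{defn}
Define a continuous homomorphism $\theta\colon\Gamma\to\Q^\times/\Q^{\times2}$ by
\[
\theta(\gamma)=\prod_{i\,:\,\varepsilon_i(\gamma)=-1}N_i.
\]
\end{defn}

It has finite image and factors through $\pi_1(\Spec R[1/\ell])$ for every $\ell$. By Proposition \ref{epsilon}, $\theta(\phi_x)$ is the class of the rational number $\det(u\mid E_\ell(x))$. Locally we may compute it without reference to $g$.

\begin{lem}\label{local}
Let $f\colon V_\ell(X)\to V_\ell(Y)$ be any $\Gamma$-equivariant isomorphism, and let $x$ be a closed point of $\Spec R[1/\ell]$. Then
\[
\theta(\phi_x)=\det\bigl(f^\dagger f\mid E_\ell(x)\bigr)\quad\text{in }\Q_\ell^\times/\Q_\ell^{\times2}.
\]
\end{lem}

\begin{proof}
Write $f=gc$, where $c$ is an equivariant automorphism of $V_\ell(X)$. Then $f^\dagger f=c^\dagger uc$. All three factors commute with $\Gamma$, so they preserve $E=E_\ell(x)$. The space $E$ is orthogonal to the other generalized eigenspaces of the isometry $\phi_x$, and is therefore nondegenerate. The restrictions of $c$ and $c^\dagger$ to $E$ are adjoint, so they have the same determinant.
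\end{proof}

\begin{prop}\label{theta_trivial}
The character $\theta$ is trivial. Equivalently,
\[
\sum_iN_i\otimes d_i=0\quad\text{in }\ \Q^\times/\Q^{\times2}\otimes k^\times/k^{\times2}.
\]
\end{prop}

\begin{proof}
Let $t$ be a value of $\theta$. For any prime $\ell$, Chebotarev gives a closed point $x$ of $\Spec R[1/\ell]$ with $t=\theta(\phi_x)$.

Apply Lemma \ref{local} to an isomorphism $f\colon\Lambda_\ell(X)\to\Lambda_\ell(Y)$ from Proposition \ref{isomorphisms}. Both lattices are unimodular, so $f^\dagger f$ is an automorphism of $\Lambda_\ell(X)$. It restricts to an automorphism of the lattice $\Lambda_\ell(X)\cap E_\ell(x)$, and so its determinant on $E_\ell(x)$ is a unit. Thus $t$ has even valuation at $\ell$. This holds for every $\ell$, including $\ell=2$, so $t=\pm1$.

Now apply Lemma \ref{local} to the isometry of Proposition \ref{isometry}(2). It shows that $t$ is a square in $\Q_\ell$ for some $\ell\equiv3\pmod4$. Hence $t=1$.

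For the last statement, Kummer theory embeds the tensor product in the group of homomorphisms $\Gamma\to\Q^\times/\Q^{\times2}$, and $\sum_iN_i\otimes d_i$ maps to $\theta$.
\end{proof}

\section{Invariance of the Euler Characteristic}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{main}]
By resolution of singularities, $\alpha=[X]-[Y]$ with $X$ and $Y$ smooth and projective. The image of $\alpha$ in $\M_k$ lies in $\mathcal F_{-1}$. This is witnessed by finitely many varieties and finitely many cut-and-paste relations, all of which descend to a finitely generated subfield. Extension of scalars commutes with $\chi$ and preserves both torsion and $I^3$. We may therefore assume that $k$ is finitely generated and that $X\approx Y$.

By Theorem \ref{chi_formula} and Proposition \ref{isomorphisms}(1),
\[
\Delta:=\chi(Y)-\chi(X)=[V_{\dR}(Y)]-[V_{\dR}(X)]\in I(k).
\]
In the sums below, $L$ runs over the field factors of $k\otimes_\Q F_i$. Equation \eqref{twist} in de Rham cohomology gives
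\[
\Delta=\sum_{i}\sum_{L}\Tr_{L/k}\bigl(\pf{u_i}\,q_L\bigr).
\]
The same equation in Betti cohomology gives
\[
[V_B(Y)]-[V_B(X)]=\sum_i\Tr_{F_i/\Q}\bigl(\pf{u_i}\,q_i\bigr)
\]
in $\GW(\Q)$, and this element is zero by Proposition \ref{isometry}(1). Extend its scalars to $k$ and subtract it from $\Delta$. We get
\[
\Delta=\sum_{i}\sum_{L}\Tr_{L/k}\bigl(\pf{u_i}\,(q_L-q_i\otimes L)\bigr).
\]
By Proposition \ref{discriminant} and (Q1), $q_L-q_i\otimes L\equiv\pf{d_i}$ modulo $I^2(L)$. Since $d_i$ comes from $k$, (Q2) allows us to move it outside the trace. Modulo $I^3(k)$ we obtain
\[
\Delta\equiv\sum_i\pf{d_i}\sum_L\Tr_{L/k}\pf{u_i}\equiv\sum_i\pf{d_i}\pf{N_i}.
\]
The second congruence holds because $\sum_L\Tr_{L/k}\pf{u_i}$ has rank zero and determinant $\prod_LN_{L/k}(u_i)=N_i$. By bilinearity and Proposition \ref{theta_trivial}, the last sum lies in $I^3(k)$. Hence $\Delta\in I^3(k)$.

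It remains to see that $\Delta$ is torsion. Let $\tau\colon k\to\R$ be an embedding, and let $c\in\Gamma$ be a corresponding complex conjugation. By Theorem \ref{chi_formula} and the Lefschetz formula for an involution, the signature of $\chi(X)$ at $\tau$ is the alternating sum of the traces of complex conjugation on the cohomology of $X_\tau(\C)$. The traces in odd degree vanish, because this involution exchanges $H^{p,q}$ and $H^{q,p}$. As $c$ acts on $\Q_\ell(1)$ by $-1$, the signature is
\[
\sum_j(-1)^j\tr\bigl(c\mid H^{2j}(X_{\bar k},\Q_\ell(j))\bigr).
\]
By Proposition \ref{isomorphisms}(3) this number is the same for $Y$. So $\Delta$ has signature zero at $\tau$.

Finally, consider an arbitrary ordering of $k$, and write $\Delta$ as a difference of diagonal forms. View the entries as invertible functions on a smooth $\Q$-variety with function field $k$. By the Artin--Lang theorem, the real points at which they have the signs prescribed by the ordering form a nonempty open set. This set contains a point lying on no proper closed $\Q$-subvariety. Such a point gives an embedding $\tau$ at which $\Delta$ has the same signature as at the given ordering. So all signatures of $\Delta$ vanish, and $\Delta$ is torsion by (Q3).
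\end{proof}

\begin{proof}[Proof of Theorem \ref{number_fields} and Corollary \ref{cancellation}]
For the fields listed, $I^3(k)$ is torsion free. For number fields this follows from the Hasse--Minkowski theorem, and for $p$-adic fields $I^3(k)=0$ \cite{lam}. For fields of transcendence degree at most two over $\R$ it is a theorem of Elman and Lam \cite{elman_lam}. By Theorem \ref{main} it suffices to know that $[X]=[Y]$ in $\widehat{\M}_k$. For $K$-equivalent varieties this is Kontsevich's theorem \cite{denef_loeser}. In the corollary, $[P]$ is a monic polynomial in $\LL$, hence a unit of $\widehat{\M}_k$, and it can be cancelled.
\end{proof}

\section{Conjectures and Future Work}

The original question remains open over fields in which $I^3(k)$ has torsion. We expect that it has a positive answer in the generality of Theorem \ref{main}.

\begin{conj}
For every field $k$ of characteristic zero, $\chi$ vanishes on the kernel of $K_0(\Var_{/k})\to\widehat{\M}_k$.
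\end{conj}

A proof cannot rely on motives with rational coefficients alone, as the following example shows.

\begin{example}
Let $k=\Q(a,b)$ with $a,b$ independent variables. Let $X$ be the disjoint union of $\Spec k(\sqrt a,\sqrt b)$ and two copies of $\Spec k$. Let $Y$ be the disjoint union of the spectra of the three intermediate quadratic fields. The two permutation representations of the Klein four-group are isomorphic over $\Q$, so $X$ and $Y$ have isomorphic rational motives. Here $\chi$ is the trace form, and the relation $\qf{2,2}=\qf{1,1}$ gives
\[
\chi(Y)-\chi(X)=\pf{2}\,\qf{1,a,b,ab}.
\]
Taking residues at $a$ and then at $b$ gives $\pf{2}\neq0$ over $\Q$. So the difference is a nonzero torsion element of $I^3(k)$.
\end{example}

\begin{rmk}
The pair in this example does not satisfy $X\approx Y$. The lattice $\Lambda_2(X)$ has an indecomposable summand of rank four, and $\Lambda_2(Y)$ has none. To go beyond $I^3(k)$ by the method of this paper, one would need to extend Proposition \ref{discriminant} from the determinant of $q_L-q_i\otimes L$ to its higher invariants.
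\end{rmk}

\end{document}
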